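\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Inner-Product-Diagrams as Exterior Monomials]
{Inner-Product-Diagrams as Exterior Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Tradler's theorem that inner-product-diagrams
form a chain-complex. The diagrams with given leaves are the monomials of
a quotient of an exterior algebra, and the differential is, up to one
overall sign, multiplication by the sum of the generators. The proof
holds over every commutative ring and determines all signs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

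An $\infty$-inner-product on an A$_\infty$-algebra
$(A,\partial=m_1,m_2,m_3,\dots)$ is a map of A$_\infty$-bimodules
$A\to A^*$. Its components are multilinear forms
$A^{\otimes k+l+2}\to R$, and the ways of substituting products into these
forms are recorded by planar trees, the inner-product-diagrams. They span
a graded module $C$, on which composition with
$$\tilde\partial:=\sum_i id\otimes\dots\otimes\partial\otimes\dots\otimes id$$
induces an operator $d$. Tradler's theorem \cite[Theorem 5.6]{T} asserts
that
$$d(C_n)\subset C_{n-1}\qquad\text{and}\qquad d^2=0.$$

Section 2 recalls the definitions. After suspension, the equations for the
algebra and those for the inner-product are instances of a single rule.

In section 3, each product in a diagram is named by the set $I$ of leaves
that enter it. This identifies the diagrams of a fixed type $(k,l)$ with
the nonzero monomials in anticommuting variables $x_I$, where $x_Ix_J=0$
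unless $I$ and $J$ are nested or disjoint.

In section 4, the rule of section 2 is summed over the vertices of a
diagram. The outcome is
$$dc=(-1)^{k+l}\,c\cdot\omega,\qquad \omega:=\sum_I x_I,$$
and the theorem follows because $\omega$ is a linear form, so that
$\omega^2=0$.

The closest earlier work is that of Tradler and Umble \cite{TU}, who
follow Markl and Shnider \cite{MS} in orienting each diagram by a wedge
product of its own edges. The proofs are compared in section 5. Only
definitions are taken from \cite{T}, and no result from the literature is
needed.

Throughout, $R$ is a commutative ring with unit, modules are
$\mathbb Z$-graded over $R$, and elements are homogeneous. The degree $|u|$
of a word is the sum of the degrees of its letters. The \textbf{Koszul
sign} of a rearrangement of graded symbols is the sign of the permutation
it induces on the odd symbols. Tensor-products of maps obey the same
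convention.

\section{A$_\infty$-algebras with $\infty$-inner-product}

All operations will be written on the suspension $V:=sA$, where
$V_j=A_{j-1}$ (compare \cite{S}, \cite{GJ} and \cite{T}).

\begin{defn}
An \textbf{A$_\infty$-algebra} structure on $A$ is a family of maps
$D_n:V^{\otimes n}\to V$, $n\geq1$, of degree $-1$, all denoted by $D$,
with
\begin{equation}\label{alg}
\sum_{1\leq i\leq j\leq n}(-1)^{|y_1|+\dots+|y_{i-1}|}
D(y_1,\dots,D(y_i,\dots,y_j),\dots,y_n)=0.
\end{equation}
The products on $A$ are determined by
$D_n=s\circ m_n\circ(s^{-1})^{\otimes n}$, and $\partial:=m_1$.
\end{defn}

The maps $D$ make $A$ a bimodule over itself. The suspension of the dual
bimodule is $V^*$, up to an even shift of degree. Its operations are
$$D^*(u,\xi,w)(v):=-(-1)^{|\xi|+|u|(|\xi|+|w|+|v|)}\,\xi(D(w,v,u)),$$
for $\xi\in V^*$, $v\in V$ and possibly empty words $u,w$ in $V$.

\begin{defn}
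An \textbf{$\infty$-inner-product} is a bimodule-map from $A$ to $A^*$. It
consists of maps
$F:V^{\otimes r}\otimes V\otimes V^{\otimes t}\to V^*$, $r,t\geq0$, of
degree $0$ after the even shift, such that, with $n=r+t+2$,
$$\sum_{1\leq i\leq j<n}(-1)^{|y_1|+\dots+|y_{i-1}|}
F(y_1,\dots,D(y_i,\dots,y_j),\dots,y_{n-1})=\sum D^*(u,F(z),w).$$
The right sum runs over all splittings $(y_1,\dots,y_{n-1})=(u,z,w)$ with
$y_{r+1}$ in $z$. In each term, the bimodule argument of $F$ is the one
containing $y_{r+1}$.
\end{defn}

Put $\phi(z,v):=F(z)(v)$. Evaluated at $y_n$, the last equation reads
\begin{multline}\label{inn}
\sum_{1\leq i\leq j<n}(-1)^{|y_1|+\dots+|y_{i-1}|}
\phi(y_1,\dots,D(y_i,\dots,y_j),\dots,y_n)\\
+\sum(-1)^{|z|+|u|(|z|+|w|+|y_n|)}\phi(z,D(w,y_n,u))=0.
\end{multline}
Call the arguments $y_{r+1}$ and $y_n$ of $\phi$ \textbf{special}. A
\textbf{block} of $D(y_1,\dots,y_n)$ is a nonempty run of consecutive
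arguments. A \textbf{block} of $\phi(y_1,\dots,y_n)$ is a nonempty run of
cyclically consecutive arguments which does not contain both special ones.
With $D$ odd and $\phi$ even, \eqref{alg} and \eqref{inn} are the two cases
of the following rule.

\begin{itemize}
\item[(R)] \emph{Let $f$ be $D$ or $\phi$. Apply a further $D$ to a block
of $f(y_1,\dots,y_n)$, and attach the Koszul sign of bringing
$f,D,y_1,\dots,y_n$ into the order in which they now appear. Then the sum
over all blocks is zero.}
\end{itemize}

\section{Inner-product-diagrams}

Fix $k,l\geq0$ and put $N:=k+l+2$. The first definition restates the
pictures of \cite[Definition 5.5]{T}.

\begin{defn}
An \textbf{inner-product-diagram} of type $(k,l)$ is a planar tree with
leaves $1,\dots,N$ in counterclockwise order, directed towards one vertex,
the \textbf{circle}. Leaves are not counted as vertices. The other
vertices are called \textbf{dots} and have at least two inputs. The leaves
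$k+1$ and $N$ reach the circle through two different inputs, which are its
special inputs.

The \textbf{degree} of a diagram is
$\sum_\nu(\text{number of inputs of }\nu-2)$, summed over all vertices
$\nu$. Let $C^{k,l}$ be the free $R$-module on the diagrams of type
$(k,l)$, and let $C_n$ be the part of degree $n$ of
$C:=\bigoplus_{k,l}C^{k,l}$.
\end{defn}

A dot stands for $D$ and the circle for $\phi$, so that every vertex has
blocks of inputs. For a block $B$ at a vertex $\nu$ of $T$, let $T_{\nu,B}$
be the tree in which the inputs in $B$ enter a new dot, whose output enters
$\nu$. This is again a diagram exactly when $B$ is \textbf{proper}, meaning
that it contains at least two inputs of $\nu$ and omits at least one.

\begin{defn}
An \textbf{arc} is a set of at least two cyclically consecutive leaves
which does not contain both $k+1$ and $N$. Two arcs \textbf{cross} if they
are neither nested nor disjoint.
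\end{defn}

The next lemma is the usual dictionary between bracketings and intervals
(compare \cite[section 1]{M}).

\begin{lem}\label{arcs}
Assign to each dot the set of leaves whose path to the circle passes
through it.
\begin{itemize}
\item[(a)] This is a bijection from diagrams with $p$ dots to sets of $p$
pairwise non-crossing arcs. Such a diagram has degree $k+l-p$.
\item[(b)] The diagrams $T_{\nu,B}$ with $B$ proper are those obtained by
adding one arc to the arcs of $T$, and each of them occurs once.
\end{itemize}
\end{lem}

\begin{proof}
(a) The sets assigned to the dots are non-crossing arcs, and they are
distinct since dots have at least two inputs. For the inverse, join each
leaf and each given arc to the smallest given arc properly containing it,
or to the circle if there is none. Every leaf and every dot supplies one
input to one of the $p+1$ vertices, so the degree is
$N+p-2(p+1)=k+l-p$.

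(b) Deleting an arc contracts the output edge of its dot. A diagram with a
chosen dot contracts to $T$ exactly when it is some $T_{\nu,B}$ with its new
dot. The output and the inputs of that dot determine $\nu$ and $B$.
\end{proof}

\begin{defn}\label{ring}
Take one variable $x_I$ for each arc $I$, and form the quotient of the
exterior algebra
$$E^{k,l}:=\Lambda_R(x_I)\,/\,(x_Ix_J: I\text{ and }J\text{ cross}),
\qquad \omega:=\sum_Ix_I\in E^{k,l}.$$
The ideal is generated by monomials, so $E^{k,l}$ has a basis with one
monomial for each set of non-crossing arcs. Fix an order of the dots of
each diagram, and identify the diagram with the product of the $x_I$ over
its arcs, taken in that order. By Lemma \ref{arcs}(a), this gives
$$C^{k,l}=E^{k,l}.$$
Other orders only change the signs of the basis elements.
\end{defn}

\begin{expl}
The diagram of type $(2,2)$ which depicts
$$\phi\big(D(D(v_2,v_3),D(v_4,v_5)),\,D(v_6,v_1)\big)$$
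is the monomial $x_{2345}\,x_{23}\,x_{45}\,x_{61}$, if its dots are ordered
from left to right in this formula. Its degree is $2+2-4=0$.
\end{expl}

\section{The graph-complex}

In order to draw $\partial$, it is convenient to admit dots with a single
input. A \textbf{numbered tree} is defined like a diagram, except that such
unary dots are allowed and that the dots are numbered $1,\dots,p$. In
linear combinations, exchanging two numbers changes the sign of a tree.
The monomial $x_{I_1}\cdots x_{I_p}$ is the numbered tree whose $q$-th dot
has the arc $I_q$.

\begin{defn}
A numbered tree $T$ depicts a formula in $v_1,\dots,v_N\in V$. One writes
$v_i$ at leaf $i$, a copy $D^{(q)}$ of $D$ at dot $q$, and $\phi$ at the
circle. Inputs are read counterclockwise, and the last argument of $\phi$
is the one containing $v_N$. The \textbf{value} $[T](v_1,\dots,v_N)$ is this
formula, multiplied by the Koszul sign of bringing
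\begin{equation}\label{string}
\phi,\ D^{(1)},\dots,D^{(p)},\ v_1,\dots,v_N
\end{equation}
into the order in which they appear in it. As the $D^{(q)}$ are odd, this
respects the sign rule for renumbering. The corresponding form on $A$ is
$\langle T\rangle:=[T]\circ s^{\otimes N}$.
\end{defn}

\begin{defn}[compare {\cite[Definition 5.5]{T}}]\label{diff}
For a diagram $T$, expand $\langle T\rangle\circ\tilde\partial$ as a sum of
trees with one unary dot. Going from the leaves to the circle, subtract at
each vertex the multiple of its relation (R) which removes the unary dots
from its inputs. The formal combination of diagrams that remains is the
\textbf{differential} $dT$.
\end{defn}

\begin{prop}\label{main}
The elimination in Definition \ref{diff} can be carried out in exactly one
way, and it gives
$$dT=(-1)^{k+l}\,T\cdot\omega.$$
\end{prop}

\begin{proof}
Let $T=x_{I_1}\cdots x_{I_p}$ be a diagram. A new dot will always receive
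the number $p+1$.

\emph{The terms to be eliminated.} Let $T_i$ be $T$ with a unary dot on the
edge leaving leaf $i$. To compute $[T_i]$, first move $D^{(p+1)}$ past
$v_1,\dots,v_{i-1}$, and then treat $D^{(p+1)}v_i$ as one symbol. This shows
$[T_i]=[T]\circ(id^{\otimes i-1}\otimes D_1\otimes id^{\otimes N-i})$. Since
$s\circ\partial=D_1\circ s$, and $\partial$ has to pass the other $N-1$
copies of $s$, one gets
\begin{equation}\label{start}
\langle T\rangle\circ\tilde\partial=(-1)^{N-1}\sum_i\langle T_i\rangle .
\end{equation}

\emph{The relation at a vertex.} Let $f(y_1,\dots,y_n)$ be the subformula of
$T$ at a vertex $\nu$. Compute the sign in $[T_{\nu,B}]$ in two steps. First
arrange the symbols as in the formula of $T$, with $D^{(p+1)}$ directly
after $f$. The sign of this step does not depend on $B$. What is left to do
is the rearrangement of $f,D^{(p+1)},y_1,\dots,y_n$ described in (R). Hence
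the relation (R) at $\nu$ is $[\rho_\nu]=0$, where
$$\rho_\nu:=\sum_BT_{\nu,B}$$
is the sum over all blocks at $\nu$, each with coefficient $+1$.

\emph{The sum of the relations.} The terms of $\sum_\nu\rho_\nu$ are of three
kinds.
\begin{itemize}
\item[(i)] $B$ is a single input coming from a leaf $i$. This gives $T_i$.
\item[(ii)] $B$ is a single input coming from a dot $q$, or $B$ consists of
all inputs of a dot $q$. For fixed $q$, both choices give $T$ with a unary
dot on the output of $q$. The unary dot has the number $p+1$ in the first
case and $q$ in the second. The two terms differ by exchanging these
numbers, so they cancel.
\item[(iii)] $B$ is proper. By Lemma \ref{arcs}(b), this gives $T\cdot x_J$
once for each arc $J$ which neither equals nor crosses any $I_q$. For all
other arcs, $T\cdot x_J=0$.
\end{itemize}
Therefore, as an identity of formal combinations of trees,
\begin{equation}\label{sum}
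\sum_iT_i-\sum_\nu\rho_\nu=-\,T\cdot\omega .
\end{equation}
No unary dot is left on the right. No other multiples of the $\rho_\nu$
achieve this: by (i) the coefficient must be $1$ at a vertex next to a
leaf, and by (ii) it must be the same at adjacent vertices. Multiplying
\eqref{sum} by the sign $(-1)^{N-1}$ of \eqref{start} gives the claim.
\end{proof}

\begin{thm}\label{thm}
The operator $d$ maps $C_n$ to $C_{n-1}$, and $d^2=0$.
\end{thm}

\begin{proof}
Multiplication by $\omega$ adds one arc, so it lowers the degree $k+l-p$ by
one. For $c\in C^{k,l}$,
\[
d^2c=c\cdot\omega^2
=c\cdot\Big(\sum_Ix_I^2+\sum_{\{I,J\},\,I\neq J}(x_Ix_J+x_Jx_I)\Big)=0.
\qedhere
\]
\end{proof}

\begin{expl}
The diagram without dots is $1\in E^{k,l}$, and $d(1)=(-1)^{k+l}\omega$. In
the lowest cases, $\omega$ is as follows.
$$\begin{array}{c|l}
(k,l)&\omega\\ \hline
(0,0)&0\\
(1,0)&x_{12}+x_{31}\\
(0,1)&x_{12}+x_{23}\\
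(2,0)&x_{12}+x_{123}+x_{23}+x_{41}+x_{412}\\
(0,2)&x_{12}+x_{123}+x_{23}+x_{234}+x_{34}\\
(1,1)&x_{12}+x_{123}+x_{23}+x_{41}+x_{341}+x_{34}
\end{array}$$
In the last three rows, two variables have a nonzero product exactly when
they are cyclic neighbors in the list. These are the two pentagons and the
hexagon of \cite[Example 5.7]{T}. For instance, the side $x_{123}$ of the
hexagon has the boundary $x_{123}x_{12}+x_{123}x_{23}$.
\end{expl}

\section{Further Remarks}

\begin{rem}
Two arguments for $d^2=0$ appear in \cite{T}. The first uses
$\tilde\partial^2=0$, which shows that the multilinear form
$\langle d^2T\rangle$ vanishes. Evaluation need not be injective (in a
differential graded algebra it kills every diagram containing $m_3$), so an
independence argument has to be added to reach the free module $C$. The
second pairs off the ways of inserting two products, by cases and without
signs. Both rest on the recursive description of $d$, which Proposition
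\ref{main} replaces by a closed formula. Theorem \ref{thm} holds in $C$
itself, and \eqref{start} and \eqref{sum} also give
$\langle dc\rangle=\langle c\rangle\circ\tilde\partial$ for every
A$_\infty$-algebra with $\infty$-inner-product.
\end{rem}

\begin{rem}
Treating the edges of a tree as odd is a standard idea, familiar from the
cobar construction \cite{GK}. In \cite{MS} and \cite[section 2]{TU}, a
boundary is defined by summing over all edge insertions and wedging the new
edge onto the orientation. Its square vanishes because the two orders of a
double insertion have opposite orientations. The same anticommutativity is
behind $\omega^2=0$.

The present proof saves two steps. First, an arc names an edge
independently of the tree containing it. So all diagrams of one type lie in
one ring, and double insertions are never examined. Second, \cite{TU}
relates the boundary to multilinear maps through a three-colored operad,
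whose compositions and symmetric group actions carry explicit signs,
discussed there in an appendix. Here the ordering \eqref{string} makes
every coefficient of every relation equal to $+1$, and the comparison with
$\tilde\partial$ comes down to the one transposition in case (ii).
\end{rem}

\begin{rem}
In \cite[Proposition 5.4]{T}, the signs of the terms containing a product
are left unspecified. Above they are fixed by the Koszul rule, which also
defines $D^*$. This rule gives $A^*$ the differential
$\xi\mapsto-(-1)^{|\xi|}\xi\circ\partial$, as the Leibniz rule requires. The
leading minus sign is missing in \cite[Lemma 3.9]{T}.
\end{rem}

\begin{rem}
The ring $E^{k,l}$ is the exterior face ring of the simplicial complex of
non-crossing arcs. It is well known that multiplication by the sum of the
variables in such a ring is the simplicial coboundary (compare \cite{AAH}
and \cite[section 3]{F}). Thus Proposition \ref{main} identifies $C^{k,l}$,
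up to regrading and sign, with the augmented cochain-complex of that
simplicial complex. Geometric realizations of $C^{k,l}$, the pairahedra,
are studied in \cite{TU} and \cite{PT}.
\end{rem}

\end{document}
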